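\documentclass{llncs}
\usepackage{amsmath,amssymb,float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}
\title{An Improved Competitive Ratio\\ for Submodular Prophet Secretary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the \emph{Prophet Secretary} problem for combinatorial auctions. Buyers with independent random valuations over a set of items show up in uniformly random order, and each one must be given a bundle of unsold items on the spot. The expected welfare is compared with the expected optimum in hindsight.

Ehsani et al.~\cite{EHKS} obtained the ratio $1-1/e$ for XOS valuations. This constant can be beaten for additive and for unit-demand buyers, but not for XOS buyers. We settle on which side submodular valuations lie: they admit the ratio $1-1/e+\delta$ for an absolute, though very small, constant $\delta>0$.

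Our starting point is the non-uniform random order that Adamczyk, Grandoni and Mukherjee~\cite{AGM} designed for stochastic matching, which we impose separately on the requests for each item. We then patch a variant of this algorithm that is good for small winning probabilities with four variants that together cover the large ones.
\end{abstract}

\section{Introduction}

An instance of \emph{Submodular Prophet Secretary} consists of a finite set $M=\{1,2,\dots\}$ of items and of $n$ buyers. Buyer $i$ has a random valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ which is monotone and submodular, with $v_i(\emptyset)=0$. The valuations are independent and their distributions are known. Buyers arrive in uniformly random order. When a buyer arrives we learn her identity and her valuation, and we irrevocably give her some of the remaining items. The \emph{welfare} is the sum of the values that the buyers have for their bundles. Let $OPT$ be the largest welfare of any allocation for the realized valuations; we assume $0<\E[OPT]<\infty$. An algorithm is \emph{$c$-competitive} if its expected welfare is at least $c\cdot\E[OPT]$.

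Ehsani et al.~\cite{EHKS} give a $(1-1/e)$-competitive algorithm for the larger class of XOS valuations (maxima of additive functions). Chen et al.~\cite{CHLT} reach $0.688$ for additive buyers and $0.641$ for unit-demand buyers. The recent separation of Esfandiari and Hajiaghayi~\cite{EH} shows that $1-1/e$ can be beaten under a matroid constraint, but not for XOS valuations. This leaves the question of whether $1-1/e$ is optimal for submodular valuations. We know of no better bound for them, even when the buyers are i.i.d.

\subsection{Our Results}

We answer the question in the negative.

\begin{theorem}\label{thm:main}
There is a $(1-1/e+\delta)$-competitive algorithm for Submodular Prophet Secretary, where $\delta=10^{-1500}$.
\end{theorem}

The result is qualitative: the constant is not optimized, and we do not determine the optimal ratio. The algorithm solves offline instances exactly, and we make no claim about its running time. With polynomially many value queries, $1-1/e$ cannot be beaten by a constant even offline~\cite{MSV}.

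We build on the following idea of Adamczyk et al.~\cite{AGM}. They give an edge of probability $p$ a random time with density $e^{-py}$ on a bounded interval. The chance of not being blocked is then bounded by a single exponential, and it depends on the competitors only through their total mass. Our arrival order is not ours to choose. However, \emph{dumping factors} can give this density to the requests for each item, and this yields the ratio $1-1/e$ (Section~\ref{sec:basic}).

As in~\cite{AGM}, the improvement comes from patching algorithms for small and for large probabilities. The relevant probability is that the optimal owner of an item would win it again if all other valuations were redrawn. If it is small on average, then buyers have many nearly disjoint bundles. The last buyers can ask for several of these bundles and drop each item with probability $1/2$. By submodularity this costs almost nothing, and it removes almost all of the loss from their collisions (Section~\ref{sec:small}).

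If the probability is large, we show that one of four other algorithms gains (Section~\ref{sec:large}). The first delays a buyer who wins an item often. The second lets the last buyers take two bundles. If the second does not gain, then items that are already gone would be fully valuable to later buyers. So the third withholds a sparse random set of items from low bidders and resells it. This gains unless the value produced by each item is almost deterministic. In that last case, a bundle computed from the true valuations of the early buyers avoids their requests noticeably more often than a blind one, and the fourth algorithm exploits this.

\subsection{Related work}

Prophet Secretary was introduced for one item by Esfandiari et al.~\cite{EHLM}, and Azar et al.~\cite{ACK} were the first to beat $1-1/e$ there. For auctions in adversarial order, Feldman et al.~\cite{FGL} prove the tight ratio $1/2$ for XOS valuations; our prices come from their work. Sun et al.~\cite{STW} beat $1/2$ for submodular buyers in fixed order against the weaker benchmark of the best online policy.

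Several of our tools are known. Exponential dumping in random order appears in Lee and Singla~\cite{LS}, and in general form in the activation rates of Chen et al.~\cite{CHLT}. Lemma~\ref{lem:delay} is a variant of the way the latter treat the largest item. Holding back early and requesting more late is used for matchings by Yan~\cite{Yan} and in~\cite{CHLT}. Feige and Vondr\'ak~\cite{FV} combine several sampled bundles of a buyer to beat $1-1/e$ offline with demand queries. Sampling the optimum conditionally on past arrivals is studied for matchings by Tang et al.~\cite{TWW}. Inequality~\eqref{eq:natural} is of the type used in~\cite{MOS,HS}.

\section{Submodular Prophet Secretary}

\subsection{The basic algorithm}\label{sec:basic}

We may assume that the buyers arrive at independent uniform times $t_i\in[0,1]$, since the algorithm can draw and sort such times itself. We scale so that $\E[OPT]=1$, and we write $\alpha=1-1/e$ and $v(A\mid B)=v(A\cup B)-v(B)$. An algorithm is \emph{good} if its expected welfare is at least $\alpha+\delta$.

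For each valuation profile fix an optimal allocation $(O_1,\dots,O_n)$ that allocates every item. Let $W_j$ be the \emph{winner} of item $j$, and define the \emph{price} of $j$ as
\[
a_j=v_{W_j}\big(\{j\}\mid O_{W_j}\cap\{1,\dots,j-1\}\big)\ge 0 .
\]
The prices add up to $OPT$. Set
\[
x_{ij}=\Prb[W_j=i],\quad p_{ij}=\Prb[W_j=i\mid v_i],\quad w_{ij}=\E[a_j\one_{W_j=i}],\quad w_j=\E[a_j].
\]
Thus $\sum_i x_{ij}=1$ and $\sum_j w_j=1$, while $p_{ij}$ is a function of $v_i$.

A \emph{bid} $(S,b)$ of buyer $i$ is generated as follows. Keep $v_i$ and draw fresh valuations for all other buyers. Let $S$ be the bundle of $i$ in the optimum of this profile. Let $b_j$ be the price of $j$ in this profile if $j\in S$, and $0$ otherwise. With $b(A)=\sum_{j\in A}b_j$, monotonicity and submodularity give
\begin{equation}\label{eq:xos}
v_i(A)\ge v_i(A\cap S)\ge b(A)\qquad\text{for all }A\subseteq M .
\end{equation}

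We also use a standard sampling lemma (see Feige et al.~\cite{FMV}), which is proved in Appendix~\ref{app:sampling}.

\begin{lemma}\label{lem:sampling}
Let $f$ be a nonnegative submodular function.
\begin{enumerate}
\item[(a)] If a random set $R\subseteq A$ contains each element of $A$ with probability at least $\pi$, with arbitrary correlations, then $\E[f(R)]\ge\pi f(A)$.
\item[(b)] Let $f$ also be monotone, and let $A^1,\dots,A^m$ be disjoint. If $R$ contains the elements of $\bigcup_l A^l$ independently, each with probability at least $\pi$, then $\E[f(R)]\ge\frac{1-(1-\pi)^m}{m}\sum_l f(A^l)$.
\end{enumerate}
\end{lemma}

Algorithm~\ref{alg:clock} is specified by rates $\rho_{ij}(t)\ge0$ such that the dumping factors
\[
g_{ij}(t)=\rho_{ij}(t)\exp\Big(-x_{ij}\int_0^t\rho_{ij}(s)\,ds\Big)
\]
are at most $1$.

\begin{algorithm}
\caption{Allocation with a non-uniform order of requests.}\label{alg:clock}
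When buyer $i$ arrives at time $t$:
\begin{enumerate}
\item Draw a bid $(S_i,b_i)$.
\item Request each $j\in S_i$ independently with probability $g_{ij}(t)$.
\item Give $i$ the requested items that nobody has requested before.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:clock}
The expected welfare of Algorithm~\ref{alg:clock} is at least
\[
\sum_{i,j}w_{ij}\int_0^1\rho_{ij}(t)\exp\Big(-\sum_k x_{kj}\int_0^t\rho_{kj}(s)\,ds\Big)\,dt .
\]
\end{lemma}

\begin{proof}
Buyer $k$ requests $j$ by time $t$ with probability
\[
\int_0^t x_{kj}g_{kj}=1-\exp\Big(-x_{kj}\int_0^t\rho_{kj}\Big),
\]
and different buyers act independently. Given $t_i=t$, the expected bid of $i$ on $j$, counted only when she is the first to request $j$, is therefore
\[
w_{ij}\,g_{ij}(t)\prod_{k\ne i}\exp\Big(-x_{kj}\int_0^t\rho_{kj}\Big).
\]
Integrate over $t$, sum over $i$ and $j$, and apply~\eqref{eq:xos}. \qed
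\end{proof}

We call the case $\rho\equiv1$ \textsc{Basic}. Here $g_{ij}(t)=e^{-x_{ij}t}$ is the density of~\cite{AGM}, cut off at time $1$. The proof above shows three facts about \textsc{Basic}.
\begin{enumerate}
\item[(B1)] With probability $e^{-(1-x_{ij})t}$, no buyer other than $i$ requests $j$ by time $t$.
\item[(B2)] The event that $i$ is the first to request $j$, does so at time $t$, and bids a price in a set $I$ has density $\Prb[W_j=i,\,a_j\in I]\,e^{-t}$.
\item[(B3)] The bids on the items allocated up to time $t$ have expected sum $1-e^{-t}$.
\end{enumerate}
In particular \textsc{Basic} is $\alpha$-competitive, which recovers the bound of~\cite{EHKS}.

\paragraph{Delaying a frequent winner.}
When $x_{ij}$ is large, \textsc{Basic} dumps many late requests of $i$, and we can trade these for her early ones. Let $x_j=\max_i x_{ij}$. Algorithm \textsc{Delay} changes, for each item $j$, the rate of one buyer $i$ who attains this maximum:
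\[
\rho_{ij}(t)=0\ \text{ for } t<x_j/240,\qquad \rho_{ij}(t)=1+x_j/2\ \text{ for } t>19/20 .
\]
All other rates stay at $1$. This is allowed, since $g_{ij}(t)\le(1+x_j/2)e^{-x_j/2}\le1$ for $t>19/20$.

\begin{lemma}\label{lem:delay}
If \textsc{Delay} is not good, then $\sum_j w_jx_j^2\le500\,\delta$.
\end{lemma}

\begin{proof}
Fix $j$, and write $x=x_j$, $h=x/240$ and $D(t)=\int_0^t(1-\rho_{ij})$. Then
\[
D(t)\ge h\one_{t\ge h}-\tfrac x2\big(t-\tfrac{19}{20}\big)^+\ge-\tfrac1{40}.
\]
In Lemma~\ref{lem:clock}, the coefficient of $w_{kj}$ for $k\ne i$ is
\[
F=\int_0^1e^{-t+xD(t)}dt\ge\alpha+x\int_0^1e^{-t}D(t)\,dt
\ge\alpha+x\Big(0.6\,h-\frac{x}{3200}\Big)\ge\alpha+\frac{x^2}{500}.
\]
Here we used $\int_h^1e^{-t}dt\ge0.6$, and $e^{-t}\le1/2$ for $t\ge19/20$. The coefficient of $w_{ij}$ is at least $F-h+\frac{x}{40}e^{-1-1/40}\ge F$. So the expected welfare is at least $\alpha+\sum_jw_jx_j^2/500$. \qed
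\end{proof}

\subsection{Small probabilities}\label{sec:small}

The quantity that drives the patching is
\[
\bar p=\sum_j\E\big[a_j\,p_{W_jj}\big]\in[0,1].
\]

\paragraph{The algorithm.}
Let $\tau=10^{-5}$ and $m=50$. Algorithm \textsc{ManyBids} runs \textsc{Basic} up to time $1-\tau$. A buyer who arrives after that draws $m$ bids $(S^l,b^l)$, independently given her valuation. She tosses a fair coin for each item of $S^1\cup\dots\cup S^m$ to decide whether to request it, and she receives the requested items that are still available.

\begin{lemma}\label{lem:small}
If $\bar p\le10^{-8}$, then \textsc{ManyBids} is good.
\end{lemma}

\begin{proof}
Fix a buyer $i$ and condition on $t_i>1-\tau$. Let $T^*$ be the set of items not requested up to time $1-\tau$. Let $N_j$ be the number of other buyers who arrive after $1-\tau$ and have $j$ in one of their bundles. Using the bids of $i$, define the disjoint sets
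\[
A^l=\{j\in S^l\cap T^*:\ N_j\le1\text{ and }j\notin S^{l'}\text{ for all }l'\neq l\}.
\]
Condition on everything except the fair coins. The items of $\bigcup_lA^l$ then reach $i$ independently, each with probability at least $1/4$. By Lemma~\ref{lem:sampling}(b) and~\eqref{eq:xos}, her expected value is at least
\[
\big(1-(3/4)^m\big)\cdot\frac1m\sum_lb^l(A^l).
\]

The bids of $i$ are independent of $T^*$ and $N_j$. Buyer $k$ is counted in $N_j$ with probability at most $m\tau x_{kj}$, independently of the others, so $\Prb[N_j\ge2]\le(m\tau)^2/2$. Together with (B1) this gives
\[
\Prb[j\in T^*,N_j\le1]\ge e^{\tau-1}\big(1-\tfrac32m^2\tau^2\big).
\]
Moreover,
\[
\E\big[b^l_j\,\one_{j\notin S^{l'}\ \forall l'\ne l}\big]=\E\big[b_j^l(1-p_{ij})^{m-1}\big]\ge w_{ij}-m\,\E[a_jp_{ij}\one_{W_j=i}].
\]
Summing over $i$ and $j$, the expected welfare after time $1-\tau$ is at least
\[
\tau e^{\tau-1}\big(1-(3/4)^m\big)(1-m\bar p)\big(1-\tfrac32m^2\tau^2\big)\ge\tau e^{\tau-1}(1-1.5\cdot10^{-6}),
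\]
where we used $(3/4)^{50}<6\cdot10^{-7}$. By (B3), the earlier buyers contribute at least $\alpha-e^{\tau-1}(1-e^{-\tau})$. Since $1-e^{-\tau}\le\tau(1-4\cdot10^{-6})$, the total exceeds $\alpha+10^{-12}$. \qed
\end{proof}

\section{Large Probabilities}\label{sec:large}

We now describe three more algorithms, and we show that $\bar p\le10^{-8}$ unless one of them or \textsc{Delay} is good. The constants are
\[
\eps=\sqrt\delta=10^{-750},\quad \sigma=10^{-18},\quad \eta=10^{-350},\quad K=10^{351},\quad \xi=10^{-352}.
\]
We will twice use the inequality $1-y\ge e^{-2y}$ for $0\le y\le3/4$.

A buyer is \emph{early} if $t_i\le1/2$, and \emph{late} otherwise. Let $\cE$ be the set of early buyers. Let $\cH$ be their history in \textsc{Basic}: identities, times, valuations, bids and requests. Let $T$ be the set of items that no early buyer requests. Given $\cH$, the late buyers are independent, their valuations have the prior distributions, and their times are uniform in $(1/2,1]$.

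\subsection{Second bids}

Besides her bid $(S_i,b_i)$, a late buyer $i$ can draw a second bid $(S'_i,b'_i)$ of one of two kinds. An \emph{independent} bid is generated as before. An \emph{informed} bid is computed from a profile in which $i$ and all early buyers keep their true valuations, and only the other late buyers are redrawn. Both kinds satisfy~\eqref{eq:xos} and
\begin{equation}\label{eq:load}
\sum_{i\notin\cE}\Prb[j\in S_i'\mid\cH]\le1 .
\end{equation}
Indeed, the terms are the probabilities of the disjoint events $W_j=i$, conditioned on the early valuations in the informed case. The worth of a second bid is measured by
\[
\Gamma=\E\Big[\sum_{i\notin\cE}\Big(v_i\big((S_i\cup S_i')\cap T\big)-b_i(T)\Big)\Big].
\]
We write $\Gamma_{\rm ind}$ and $\Gamma_{\rm inf}$ for the two kinds.

\paragraph{The algorithm.}
\textsc{TwoBids} runs \textsc{Basic} up to time $1-\eps$. A buyer $i$ who arrives after that requests all of $S_i\cup S_i'$, and she receives the part that is still available. There is one version for each kind of second bid.

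\begin{lemma}\label{lem:two}
If a version of \textsc{TwoBids} is not good, then the corresponding $\Gamma$ is at most $20\eps$.
\end{lemma}

\begin{proof}
Fix $i$ and condition on $t_i=t>1-\eps$. Let $A\subseteq T$ be the set of items available to her, and let $U=S_i\cup S_i'$. Her value is $b_i(A)+f(U\cap A)$, where $f=v_i-b_i$ is submodular, and nonnegative by~\eqref{eq:xos}.

Consider the first term. The bid $b_i$ is independent of $A$. Given $\cH$, a late buyer arrives after $1-\eps$ with probability $2\eps$. So by~\eqref{eq:load}, another such buyer requests $j$ with probability at most $4\eps$. With (B1) we get $\Prb[j\in A]\ge e^{-t}-4\eps$. By (B3), the first terms and the buyers before time $1-\eps$ contribute at least $\alpha-4\eps^2$ in total.

For the second term, condition also on $\cH$, on $v_i$ and on both bids of $i$. A late buyer $k\ne i$ requests a given item $j\in T$ before time $t$ with probability
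\[
y_k\le x_{kj}e^{-x_{kj}/2}+2\eps\,\Prb[j\in S_k\cup S_k'\mid\cH].
\]
These events are independent over $k$. Also $y_k\le3/4$ and $\sum_ky_k\le1+4\eps$. Hence $j\in A$ with probability at least $e^{-2-8\eps}\ge1/8$. Lemma~\ref{lem:sampling}(a) now gives $\E[f(U\cap A)]\ge f(U\cap T)/8$.

The second terms thus contribute at least $2\eps\cdot\Gamma/8$. If the algorithm is not good, then $\eps\Gamma/4-4\eps^2\le\delta=\eps^2$. \qed
\end{proof}

\subsection{Reserving items}

For each item fix a quantile $z_j\ge0$ with $\Prb[a_j<z_j]\le\eta\le\Prb[a_j\le z_j]$. Since $w_j\ge(1-\eta)z_j$, we have $z_j\le2w_j$. Let
\[
d_{ij}=\E[(a_j-z_j)^+\one_{W_j=i}],\qquad d_j=\sum_id_{ij}\le w_j,
\]
and let $J$ be the set of items with $x_j\le\xi$ and $d_j\ge\sigma w_j$.

\paragraph{The algorithm.}
\textsc{Reserve} \emph{marks} each item of $J$ independently with probability $\eps$, and then runs \textsc{Basic} with one change. Let $L_j$ be the event that the first request for $j$ comes from an early buyer who bids at most $z_j$ on it. If $j$ is marked and $L_j$ occurs, then $j$ is \emph{withheld}. The buyer does not get it, but \textsc{Basic} goes on as if she had. This mirrors the simulated probes of~\cite{AGM}.

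Each late buyer $i$ draws $K$ further independent bids $(S_i^l,b_i^l)$. If $t_i\le3/4$, then only the first of them is \emph{usable}; otherwise all of them are. She makes an \emph{offer} for $j\in J$ if some usable bid has $j\in S_i^l$ and $b^l_{ij}\ge z_j$. The offer equals $b^l_{ij}$ for the smallest such $l$. A withheld item goes to the first buyer who makes an offer for it.

\paragraph{Analysis.}
Let $c_j$ be the first offer for $j$, or $0$ if there is none. Neither $L_j$ nor $c_j$ depends on the marks. We first show that withholding pays in terms of bids.

\begin{lemma}\label{lem:offer}
Every $j\in J$ satisfies $\E[\one_{L_j}(c_j-z_j)]\ge\eta\sigma w_j/96$.
\end{lemma}

\begin{proof}
Let $q_k=\Prb[W_j=k,\,a_j\ge z_j\mid v_k]$ and $u_k=\E[1-(1-q_k)^K]$. Thus $u_k$ is the probability that buyer $k$ makes an offer, given that $t_k>3/4$. We claim that $\Lambda=\sum_ku_k\ge200$.

Let $\lambda_k=\Prb[q_k\ge1/K]$. From $u_k\ge\frac12\E[\min(1,Kq_k)]$ we get
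\[
\lambda_k\le2u_k,\qquad \E[q_k\one_{q_k<1/K}]\le2u_k/K .
\]
Markov's inequality gives $\lambda_k\le Kx_{kj}\le1/10$. If $a_j\ge z_j$, then either some buyer has $q_k\ge1/K$, or the winner has $q_k<1/K$. Since the valuations are independent,
\begin{equation}\label{eq:natural}
1-\eta\le\Prb[a_j\ge z_j]\le1-\prod_k(1-\lambda_k)+\frac{2\Lambda}K\le1-e^{-4\Lambda}+\frac{2\Lambda}K .
\end{equation}
For $\Lambda<200$ this would give $10^{-348}<e^{-800}\le\eta+400/K<10^{-348}$. The claim follows.

Now condition on $L_j$, on the first requester $i$, and on her time $s\le1/2$. The other buyers remain independent, each conditioned on not requesting $j$ before $s$. For buyer $k$, this multiplies the probability of every event that implies $t_k>1/2$ by $e^{x_{kj}s}\in[1,2]$.

Hence $k\neq i$ makes an offer during $(1/2,3/4]$ with probability at most $x_{kj}/2$. The excess of such an offer over $z_j$, counted as $0$ if there is no such offer, has expectation at least $d_{kj}/4$. Independently, with probability at least $1/2$ no other buyer makes an offer in that interval. So $(c_j-z_j)^+$ has conditional expectation at least $(d_j-d_{ij})/8$.

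The conditional probability that there is no offer at all is at most
\[
\prod_{k\ne i}(1-u_k/4)\le e^{-199/4}\le\sigma/64 .
\]
Every offer is at least $z_j$, and $z_j\le2w_j$. So $c_j-z_j$ has conditional expectation at least $(d_j-d_{ij})/8-\sigma w_j/32$.

By (B2), $\Prb[L_j]=(1-e^{-1/2})\Prb[a_j\le z_j]\ge\eta/3$. For each $i$, the probability that $L_j$ occurs with first requester $i$ is at most $x_{ij}\le\xi\le\Prb[L_j]/2$. Averaging over $i$ and $s$,
\[
\E[\one_{L_j}(c_j-z_j)]\ge\Prb[L_j]\Big(\frac{d_j}{16}-\frac{\sigma w_j}{32}\Big)\ge\frac{\eta\sigma w_j}{96}.
\]
\qed
\end{proof}

Offers that come from different bids of one buyer need not add up in her valuation. The next lemma shows that they nearly do, because the marks are sparse and $\Gamma_{\rm ind}$ is small.

\begin{lemma}\label{lem:flat}
If \textsc{Delay}, \textsc{Reserve} and the independent version of \textsc{TwoBids} are not good, then $\sum_j\E|a_j-z_j|\le2\sigma$.
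\end{lemma}

\begin{proof}
Let $B_i$ be the set of items that \textsc{Basic} would give to $i$. In \textsc{Reserve}, the value of an early buyer $i$ is at least $b_i(B_i)$ minus the sum of $z_j$ over the items withheld from her.

For a late buyer $i$, let $A_i^l$ be the set of $j\in J$ such that $L_j$ occurs and $i$ makes the first offer, using her bid $l$. These sets are disjoint from each other and from $T$, and they do not depend on the marks. She receives $B_i$ and the marked items of $\bigcup_lA_i^l$. Apply Lemma~\ref{lem:sampling}(b) to $v_i(\cdot\mid B_i)$. In expectation over the marks, her value is at least
\[
b_i(B_i)+\kappa\sum_lv_i(A_i^l\mid B_i),\qquad\text{where }\ \kappa=\frac{1-(1-\eps)^K}{K}\in[\eps-K\eps^2,\eps].
\]
The set $U=(S_i\cup S_i^l)\cap T$ contains $B_i$ and is disjoint from $A_i^l$. By submodularity and~\eqref{eq:xos},
\[
v_i(A_i^l\mid B_i)\ge v_i(A_i^l\cup U)-v_i(U)\ge b_i^l(A_i^l)-\big(v_i(U)-b_i^l(T)\big).
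\]
Summed over late $i$ and all $l$, the first terms give $\sum_{j\in J}\one_{L_j}c_j$. For each $l$, the subtracted terms have expected sum $\Gamma_{\rm ind}$, because $(S_i,b_i)$ and $(S_i^l,b_i^l)$ are exchangeable.

Hence the expected welfare of \textsc{Reserve} is at least
\[
\alpha+\kappa\sum_{j\in J}\E[\one_{L_j}c_j]-\kappa K\Gamma_{\rm ind}-\eps\sum_{j\in J}z_j\Prb[L_j].
\]
We have $\sum_jz_j\Prb[L_j]\le1$ and $\kappa\ge\eps/2$. By Lemmas~\ref{lem:two} and~\ref{lem:offer}, the last display is at least
\[
\alpha+\frac{\eps\eta\sigma}{192}\sum_{j\in J}w_j-21K\eps^2 .
\]
As \textsc{Reserve} is not good, $\sum_{j\in J}w_j\le192\cdot22\,K\eps/(\eta\sigma)<10^{-27}$.

By Lemma~\ref{lem:delay}, the items with $x_j>\xi$ have total weight $\sum w_j\le500\delta/\xi^2<10^{-27}$. All remaining items have $d_j<\sigma w_j$. Therefore $\sum_jd_j\le\sigma+2\cdot10^{-27}$. Finally, $\sum_j\E[(z_j-a_j)^+]\le\eta\sum_jz_j\le2\eta$. \qed
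\end{proof}

\subsection{Informed bids}

When prices are almost deterministic, the advantage of an informed bid over a blind one can be computed explicitly.

\begin{lemma}\label{lem:informed}
If \textsc{Delay}, \textsc{Reserve} and both versions of \textsc{TwoBids} are not good, then $\bar p\le10^{-8}$.
\end{lemma}

\begin{proof}
Given the true valuations, the buyers request $j$ by time $1/2$ independently. Buyer $k$ does so with probability
\[
r_{kj}=p_{kj}\int_0^{1/2}e^{-x_{kj}t}dt\in\big[p_{kj}/3,\ p_{kj}/2\big].
\]
Put $r_j=r_{W_jj}$ and
\[
\Pi_j=\prod_k(1-r_{kj}),\qquad \Pi^-_j=\prod_{k\ne W_j}(1-r_{kj}).
\]
Then $\Pi_j^-=\Pi_j+r_j\Pi_j^-$. Since $\E[1-r_{kj}]=e^{-x_{kj}/2}$, we also have $\E[\Pi_j]=e^{-1/2}$.

Given $\cH$, the profile behind an informed bid has the same distribution as the true profile. Thus
\[
\E\sum_{i\notin\cE}b_i'(T)=\sum_j\E\big[a_j\one_{W_j\notin\cE}\one_{j\in T}\big]=\frac12\sum_j\E[a_j\Pi_j^-].
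\]
Using $0\le\Pi_j^-\le1$ and $z_j\ge w_j-d_j$, we obtain
\[
\E[a_j\Pi_j^-]\ge z_j\E[\Pi_j^-]-\E[(z_j-a_j)^+]\ge w_je^{-1/2}+z_j\E[r_j\Pi_j^-]-\E|a_j-z_j| .
\]
For the ordinary bids, (B1) gives
\[
\E\sum_{i\notin\cE}b_i(T)=\frac12\sum_{i,j}w_{ij}e^{-(1-x_{ij})/2}\le\frac12\Big(e^{-1/2}+\frac12\sum_jw_jx_j\Big).
\]
Here $\sum_jw_jx_j\le23\eps$, by Lemma~\ref{lem:delay} and Cauchy--Schwarz.

By~\eqref{eq:xos}, $\Gamma_{\rm inf}\ge\E\sum_{i\notin\cE}\big(b_i'(T)-b_i(T)\big)$. Combining these estimates with Lemmas~\ref{lem:two} and~\ref{lem:flat},
\[
\sum_jz_j\E[r_j\Pi_j^-]\le2\Gamma_{\rm inf}+12\eps+2\sigma\le3\sigma .
\]

It remains to remove the factor $\Pi_j^-$. Since $r_{kj}\le1/2$ and $\sum_k\E[r_{kj}]\le1/2$,
\[
\E[r_j/\Pi_j^-]\le\tfrac12\E[1/\Pi_j]\le\tfrac12\prod_k\big(1+2\E[r_{kj}]\big)\le e/2 .
\]
Cauchy--Schwarz and $\sum_jz_j\le2$ now give $\big(\sum_jz_j\E[r_j]\big)^2\le3e\sigma\le9\sigma$. Consequently
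\[
\bar p\le\sum_jz_j\E[p_{W_jj}]+\sum_jd_j\le9\sqrt\sigma+2\sigma\le10^{-8}.
\]
\qed
\end{proof}

\paragraph{Patching.}
If $\bar p\le10^{-8}$, then \textsc{ManyBids} is good by Lemma~\ref{lem:small}. Otherwise, by Lemma~\ref{lem:informed}, one of \textsc{Delay}, \textsc{Reserve} and the two versions of \textsc{TwoBids} is good. The expected welfare of each of these five algorithms depends only on the distributions, so we can select the best one before the first buyer arrives. This proves Theorem~\ref{thm:main}.

\appendix

\section{Sampling Submodular Functions}\label{app:sampling}

We prove Lemma~\ref{lem:sampling}. Let $R$ be a random subset of $A$. Number the elements of $A$ as $1,\dots,r$ so that their probabilities satisfy $\pi_1\ge\dots\ge\pi_r$. Put $\pi_{r+1}=0$ and $[s]=\{1,\dots,s\}$. Submodularity gives
\[
f(R)\ge f(\emptyset)+\sum_{s\in R}\big(f([s])-f([s-1])\big).
\]
Taking expectations,
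\begin{equation}\label{eq:lovasz}
\E[f(R)]\ge(1-\pi_1)f(\emptyset)+\sum_{s=1}^r(\pi_s-\pi_{s+1})f([s]).
\end{equation}
All terms are nonnegative, and the last one is $\pi_rf(A)$. This proves (a).

For (b), by monotonicity we may assume that all probabilities equal $\pi$. Fix the part $B$ of $R$ that lies outside $A^l$, and apply~\eqref{eq:lovasz} to $f(B\cup\cdot)$. It shows that the expectation does not increase if we replace $R\cap A^l$ by a set that equals $A^l$ with probability $\pi$ and is empty otherwise. Doing this for each $l$ in turn gives
\[
\E[f(R)]\ge\E\Big[f\Big(\bigcup_{l\in I}A^l\Big)\Big],
\]
where $I$ contains each index independently with probability $\pi$. If $I\ne\emptyset$, the value of the union is at least the average of $f(A^l)$ over $l\in I$. By symmetry, the expectation of this average, counted as $0$ when $I=\emptyset$, is $\frac1m\Prb[I\ne\emptyset]\sum_lf(A^l)$. This proves (b).

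\end{document}
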